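\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Sharp Error Bounds for the Spectral Analysis\\ of High-dimensional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many frequency domain methods for high-dimensional time series rest on an entrywise error bound for the smoothed periodogram. We determine the worst-case size of this error up to constants, for every dimension, window and confidence level. Consider a $p$-variate series of length $n$ with exponential tails and geometrically decaying functional dependence. If $N$ ordinates are averaged and $L=\log(pn)\le n$, the error is of exact order
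\[
(N/n)^2+\sqrt{L/N}+L/N+\min\{L^3/N,\;L^4/n\}.
\]
Some window is therefore uniformly consistent if and only if $\log p=o(n^{1/3})$. We also find the minimax rate over all estimators, which tends to zero if and only if $\log p=o(n)$. The main tool is a Hanson--Wright inequality for nonlinear processes that loses no logarithmic factors. The results extend to bounded and sub-Weibull observations and to stretched exponential dependence.
\end{abstract}

\section{Introduction}

The spectral density matrix splits the covariance structure of a multivariate time series by frequency, and its inverse encodes the conditional linear relations between the coordinates \citep{D00}. In high dimension both are usually estimated by regularising a smoothed periodogram. The guarantees for such procedures depend on the largest entrywise error of that input, over all frequencies.

Let $n$ be the sample size, $p$ the dimension and $N$ the number of periodogram ordinates averaged. For nonlinear processes with exponential tails and geometric functional dependence, \citet[Theorem~1]{F19} bounded this error by a multiple of
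\begin{equation}\label{eq-old}
N/n+(n/N)^{\delta}N^{-1/2}
\end{equation}
with probability at least $1-p^2n^{-H}$, for fixed $\delta,H>0$. This covers polynomially growing $p$, and the best window gives a rate just short of $n^{-1/3}$. Several related bounds are now available. \citet{S18} treated Gaussian and linear processes, \citet{ZW21} lag-window estimators, and \citet{ZL24} and \citet{ZZ25} segment-averaged estimators; \citet{C25} obtained Gaussian approximations under strong mixing.

The closest recent work is \citet{W26}, on kernel-smoothed periodograms under dependence that may decay polynomially. Their Theorem~3.1 has a second-order bias when the decay is fast enough, and a stochastic term $\log^{2\vartheta+1}(pn)/\sqrt N$, where $q^\vartheta$ bounds a dependence-adjusted $L^q$ norm. To cover the class of \citet{F19} one needs $\vartheta\ge2$, so this bound requires $\log p=o(n^{1/10})$. The Nagaev-type inequalities of \citet{ZW21} and \citet[Proposition~3.1]{W26} do contain the term $\sqrt{\log(pn)/N}$, which is thus already known for their estimators when $p$ and $N$ are powers of $n$. Under coordinatewise assumptions, however, they also contain a term polynomial in $p$ and in the inverse failure probability.

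Our aim is to identify the true order of the error. There are three contributions.

First, Theorem~\ref{thm-sp} gives matching upper and lower bounds for the smoothed periodogram. It needs no assumption beyond those used for \eqref{eq-old}, and no relation between $p$, $N$ and the confidence level. Besides the terms familiar from Gaussian data there is exactly one more, caused by rare bursts that are both high and long.

Second, Theorem~\ref{thm-hw} is a Hanson--Wright inequality for arbitrary quadratic forms in possibly non-stationary nonlinear processes. For bounded, geometrically dependent data it has the same form as for independent data \citep{RV13}. For sums, related inequalities are due to \citet{MPR09,MPR11}, with logarithmic losses in the bounded geometric case, and to \citet{DG15} for Markov chains.

Third, Theorem~\ref{thm-mm} shows that the burst term can be avoided by another estimator: a median over time segments attains the minimax rate. Proposition~\ref{prop-clime} transfers both upper bounds to sparse precision matrices.

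Section~\ref{sec-method} defines the estimators, Section~\ref{sec-theory} states the results, and the Appendix contains the proofs.

\section{Methodology}\label{sec-method}

\subsection{Framework and notation}

We use the framework of \citet{Wu05}. Let $\bX_t=(X_{t,1},\ldots,X_{t,p})^\top=G(\ldots,e_{t-1},e_t)$ be centred, with i.i.d.\ innovations $e_t$. Let $X'_{t,i}$ be obtained from $X_{t,i}$ by replacing $e_0$ with an independent copy, and put $\theta_{t,i}=\|X_{t,i}-X'_{t,i}\|_2$.

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable and $|\cdot|_q$ for the $\ell_q$ norm of a vector. For a matrix $A=(a_{st})$, $\|A\|$ is the operator norm, $\|A\|_F$ the Frobenius norm, $\|A\|_{\rm rc}$ the largest Euclidean norm of a row or column, and $\|A\|_{\max}=\max|a_{st}|$. For a matrix-valued function, $\|g\|_{\sup}=\sup_\omega\|g(\omega)\|_{\max}$. Positive constants $c,C$, including those implicit in $\lesssim$ and $\asymp$, depend only on the parameters $\nu,\beta,\rho$ of Section~\ref{sec-theory}.

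\subsection{The smoothed periodogram}

With $\Gamma(h)=\E(\bX_{t+h}\bX_t^\top)$, the spectral density matrix is $f(\omega)=\sum_h\Gamma(h)e^{-2\pi\imath\omega h}$. Let $\boldsymbol d(\omega)=\sum_{t=1}^n\bX_te^{-2\pi\imath\omega t}$ and $P_n(\omega)=n^{-1}\boldsymbol d(\omega)\boldsymbol d(\omega)^*$. For an integer $M\ge0$ with $N=2M+1\le n$, set
\[
\widetilde f(\omega)=\frac1N\sum_{|k|\le M}P_n(\omega+k/n).
\]

\subsection{A median-of-segments estimator}

Our second estimator uses the median-of-means principle \citep{NY83}. Fix a lag $B$ and an odd integer $k$, and let $n_1=\lfloor n/k\rfloor>B$. On the segments $S_b=((b-1)n_1,bn_1]$, $1\le b\le k$, compute
\[
f^{(b)}(\omega)=\sum_{s,t\in S_b,\ |s-t|\le B}\frac{\bX_s\bX_t^\top e^{-2\pi\imath\omega(s-t)}}{n_1-|s-t|}.
\]
At each of the frequencies $g/(7B)$, $1\le g\le 7B$, take the entrywise medians over $b$ of the real and imaginary parts. Let $f^{\rm med}_{ij}$ be a trigonometric polynomial of degree at most $B$ that minimises the largest distance to these $7B$ values.

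\subsection{Penalised precision matrices}

Let $\widehat f$ be $\widetilde f$ or $f^{\rm med}$. Following \citet{CLL11}, we estimate $\Theta(\omega)=f(\omega)^{-1}$ column by column. The $j$th column of $\widehat\Theta(\omega)$ minimises $|z|_1$ over $z\in\mathbb C^p$ subject to $|\widehat f(\omega)z-\mathbf e_j|_\infty\le\lambda$, where $\mathbf e_j$ is the $j$th coordinate vector.

\section{Theory}\label{sec-theory}

Fix $\nu\ge0$, $\beta\ge1$, $\rho\in(0,1)$ and $K>0$.

\begin{assumption}\label{as}
For all $i\le p$, $r\ge2$ and $t\ge0$, we have $\|X_{0,i}\|_r\le Kr^\nu$ and $\theta_{t,i}\le K\rho^{t^{1/\beta}}$.
\end{assumption}

Let $\mathcal P$ be the class of $p$-variate processes satisfying Assumption~\ref{as}. The case $\nu=\beta=1$ is, up to constants, Assumption~1 of \citet{F19}. The case $\nu=0$ is that of bounded data. For $u>0$ define
\[
\Psi(u)=\sqrt{\frac{u\wedge n}{N}}+\frac{u\wedge n}{N}
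+u^{2\nu}\min\Big\{\frac{u^\beta\wedge n}{N},\ \frac{(u^\beta\wedge n)^2}{n}\Big\},
\qquad \mathcal R(u)=\frac{N^2}{n^2}+\Psi(u).
\]

\begin{thm}[Smoothed periodogram]\label{thm-sp}
There are constants $c,C,n_0$ such that the following hold for every odd $N\le n$ and every $x\ge0$, with $u=\log(pn)+x$.
\begin{itemize}
\item[(i)] For $n\ge2$, $p\ge1$ and every process in $\mathcal P$,
\[
\PP\{\|\widetilde f-f\|_{\sup}>CK^2\mathcal R(u)\}\le e^{-x}.
\]
\item[(ii)] For $n\ge n_0$ and $p\ge2$, some process in $\mathcal P$ satisfies
\[
\PP\Big\{\max_{1\le j\le n}\|\widetilde f(j/n)-f(j/n)\|_{\max}\ge cK^2\mathcal R(u)\Big\}\ge ce^{-x}.
\]
\end{itemize}
In particular, $\sup_{\mathcal P}\E\|\widetilde f-f\|_{\sup}\asymp K^2\mathcal R(\log(pn))$ for $n\ge n_0$ and $p\ge2$.
\end{thm}

Take $\nu=\beta=1$ and $L=\log(pn)$. Then $\widetilde f$ is consistent uniformly over $\mathcal P$ if and only if
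\[
N=o(n),\qquad L=o(N),\qquad L=o(N^{1/3}+n^{1/4}).
\]
For $L\le n^{1/3}$ the best window gives an error of exact order $(L/n)^{2/5}+(L^3/n)^{2/3}$. The classical rate $(L/n)^{2/5}$ therefore persists up to $L\asymp n^{1/6}$, and no further.

The last term of $\Psi$ has a simple origin. With probability about $e^{-u}$, a coordinate may stay at height $cu^\nu$ for $cu^\beta$ consecutive steps. For such a process with $u=q$, the sum $\sum_t\|X_{t,i}-X'_{t,i}\|_q$ is of order $q^{\nu+\beta}$, which explains the restriction $\vartheta\ge2$ in the Introduction.

The upper bound follows from a general inequality. Let the $e_t$ be independent but not necessarily identically distributed, and let $\F_{t,\ell}=\sigma(e_{t-\ell+1},\ldots,e_t)$. Call a random vector $X\in\mathbb R^n$ \emph{admissible} if, for all $t\le n$, $r\ge2$ and $\ell\ge1$,
\[
\E X_t=0,\qquad\|X_t\|_r\le r^\nu,\qquad\|X_t-\E(X_t\mid\F_{t,\ell})\|_2\le\rho^{\ell^{1/\beta}}.
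\]

\begin{thm}[Quadratic forms]\label{thm-hw}
Let $X$ and $Y$ be admissible for the same innovations; $X=Y$ is allowed. For $A\in\mathbb C^{n\times n}$ and $q\ge2$, the variable $Q=X^\top AY-\E(X^\top AY)$ satisfies both
\begin{align}
\|Q\|_q&\lesssim\sqrt q\|A\|_F+q^{2\nu+\beta}\|A\|,\label{hw1}\\
\|Q\|_q&\lesssim\sqrt q\|A\|_F+q\|A\|+q^{\nu+\beta+1/2}\|A\|_{\rm rc}+q^{2\nu+2\beta}\|A\|_{\max}.\label{hw2}
\end{align}
If $(\nu,\beta)=(0,1)$, then also
\begin{equation}\label{hoef}
\|\ip aX\|_q\lesssim\sqrt q\,|a|_2\qquad(a\in\mathbb R^n).
\end{equation}
\end{thm}

We outline the proof. Truncation and $m$-dependent approximation are standard in this setting \citep{LW10,LXW13,F19}. We perform the two together on dyadic scales, so that the increment at scale $m$ is exponentially small in $L^2$. Each increment is decoupled by random selectors, as in \citet{RV13}, and compared with a sparse Gaussian vector. The resulting bounds sum without loss unless $(\nu,\beta)=(0,1)$. In that case we let the range of the approximation depend on $t$ and $A$, and control all remaining scales together by a covering argument.

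The bound on $\widetilde f-\E\widetilde f$ uses only the matrix norms in \eqref{norms} below. It therefore also holds for lag-window estimators with bounded weights and $O(n/N)$ lags, and for smoothing by a bounded, compactly supported kernel of bandwidth $N/n$.

\begin{thm}[Minimax rate]\label{thm-mm}
There are constants $c_0,c,C$ with the following property. Suppose that $p\ge2$ and $(\log p)^\beta\le c_0n$, and put
\[
B_*=\log^\beta(n/\log p),\qquad\varepsilon_*=\sqrt{B_*\log(pB_*)/n}.
\]
For suitable $B\asymp B_*$ and $k\asymp\log(pB_*)$,
\[
\sup_{\mathcal P}\PP\{\|f^{\rm med}-f\|_{\sup}>CK^2\varepsilon_*\}\le(pB_*)^{-1}.
\]
Conversely, every estimator $\widehat f$ satisfies $\sup_{\mathcal P}\PP\{\|\widehat f-f\|_{\sup}\ge cK^2\varepsilon_*\}\ge1/2$.
\end{thm}

For $\beta=1$ and $\log p>c_0n$, padding with zero coordinates shows that the minimax error is of order $K^2$. Under geometric dependence, consistent estimation is thus possible exactly when $\log p=o(n)$. For $\beta>1$ we do not determine the minimax rate beyond the stated range. Polynomially decaying dependence is outside the scope of all three theorems.

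\begin{prop}\label{prop-clime}
Let Assumption~\ref{as} hold. Suppose that every $f(\omega)$ is invertible and that each column $z$ of $\Theta(\omega)$ satisfies $|z|_1\le R$ and $\sum_{i:z_i\ne0}|z_i|^a\le s$, where $0\le a<1$. Let $\varepsilon$ be the error bound for $\widehat f$ in Theorem~\ref{thm-sp}(i) or Theorem~\ref{thm-mm}, and take $\lambda=R\varepsilon$. With the probability guaranteed there,
\[
\|\widehat\Theta-\Theta\|_{\sup}\le2R^2\varepsilon,\qquad
\sup_\omega\max_j\sum_i|\widehat\Theta_{ij}(\omega)-\Theta_{ij}(\omega)|\le2s(2R^2\varepsilon)^{1-a}.
\]
\end{prop}

\section*{Appendix}

We begin with three lemmas and then prove Theorem~\ref{thm-hw}, on which the other results rely. By scaling, $K=1$. In the lemmas and in the proof of Theorem~\ref{thm-hw} we take $q$ to be an even integer and $A$ to be real. The general case follows by rounding $q$ up and separating real and imaginary parts.

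\begin{lemma}\label{lem-mgf}
(i) If $\mu>0$, $0\le\epsilon\le1$ and $\E e^{\pm S/\mu}\le e^{q\epsilon}$, then $\|S\|_q\le eq\mu\epsilon^{1/q}$.

(ii) If $\xi_b$ are independent and centred, $|\xi_b|\le U$ and $\sum\E\xi_b^2\le\sigma^2$, then for every $\lambda>0$,
\[
\Big\|\sum\xi_b\Big\|_q\le e^{1-\lambda/q}\big(e^\lambda\sigma\sqrt q+qU/\lambda\big).
\]
\end{lemma}

\begin{proof}
For (i), $\E(S/\mu)^q/q!\le\E\cosh(S/\mu)-1\le e^{q\epsilon}-1\le\epsilon e^q$. For (ii), let $S=\sum\xi_b$ and $\mu=e^\lambda\sigma/\sqrt q+U/\lambda$. The inequality
\begin{equation}\label{taylor}
e^z\le1+z+\tfrac12z^2e^{|z|}
\end{equation}
gives $\E e^{\pm S/\mu}\le\exp(\sigma^2\mu^{-2}e^{U/\mu})\le\exp(qe^{-\lambda})$. Now apply (i).
\end{proof}

Given a partition of $(-\infty,n]$ into consecutive integer intervals $I_b$, let $b(t)$ be the index of the interval containing $t$. Let $A^{\rm near}$ keep the entries of $A$ with $|b(s)-b(t)|\le1$, and put $A^{\rm far}=A-A^{\rm near}$. Let $A_{S,T}$ keep the entries in $S\times T$. None of our four matrix norms is larger for $A_{S,T}$ than for $A$.

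\begin{lemma}\label{lem-dec}
Let $V_t,V'_t\in L^{2q}$ be centred functions of the innovations in $I_{b(t)-1}\cup I_{b(t)}$. Let $V''$ be a copy of $V'$ independent of $V$. Then $V^\top A^{\rm far}V'$ is centred, and
\[
\|V^\top A^{\rm far}V'\|_q\le16\max_{S,T}\|V^\top A_{S,T}V''\|_q .
\]
\end{lemma}

\begin{proof}
Colour the intervals red or blue by independent fair coins. Let $S$ be the set of $t$ for which $I_{b(t)-1}$ and $I_{b(t)}$ are both red, and $T$ the set for which both are blue. The probability that $(s,t)\in S\times T$ is $1/16$ if $|b(s)-b(t)|\ge2$, and $0$ otherwise. Hence $A^{\rm far}$ is $16$ times the average of $A_{S,T}$. For each colouring, $(V_s)_{s\in S}$ and $(V'_t)_{t\in T}$ are independent. Both claims follow.
\end{proof}

\begin{lemma}\label{lem-comp}
Let $D\in\{0,q^{\nu+\beta}\}$. Let $V,V'$ be independent, and suppose that $\|\ip aV\|_q$ and $\|\ip a{V'}\|_q$ are at most $\sqrt q|a|_2+D|a|_\infty$ for all $a$. Then
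\[
\sqrt q\,\big\||AV'|_2\big\|_q+\|V^\top AV'\|_q\lesssim\sqrt q\|A\|_F+q\|A\|+D\sqrt q\|A\|_{\rm rc}+D^2\|A\|_{\max}.
\]
\end{lemma}

\begin{proof}
Let $g$ be an independent standard Gaussian vector. Let $z_1,z_2,z_3$ list, respectively, the Euclidean norms of the columns of $A$, the Euclidean norms of its rows, and the $\ell_\infty$ norms of its rows. Conditioning and using $|\cdot|_\infty\le|\cdot|_q$, we get
\begin{align*}
\sqrt q\,\big\||AV'|_2\big\|_q\lesssim\|g^\top AV'\|_q
&\le\sqrt q\,\big\||A^\top g|_2\big\|_q+D\big\||A^\top g|_q\big\|_q\\
&\lesssim\sqrt q\|A\|_F+q\|A\|+D\sqrt q|z_1|_q,
\end{align*}
where the last step uses Gaussian concentration. In the same way,
\[
\|V^\top AV'\|_q\le\sqrt q\,\big\||AV'|_2\big\|_q+D\big\||AV'|_q\big\|_q
\le\sqrt q\,\big\||AV'|_2\big\|_q+D\sqrt q|z_2|_q+D^2|z_3|_q .
\]
For $\gamma\ge0$, interpolation gives $\gamma|z|_q\le\gamma^{2/q}|z|_2^{2/q}(\gamma|z|_\infty)^{1-2/q}\le\gamma^{2/q}(|z|_2+\gamma|z|_\infty)$. Apply this with $\gamma=D\sqrt q$ and $\gamma=D^2$, noting that $\gamma^{2/q}\lesssim1$ and $|z_i|_2\le\|A\|_F$.
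\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hw}]
We may assume $A\neq0$.

\emph{Step 1: dyadic scales.} For $m\in\D=\{1,2,4,\ldots\}$ put $\ell_m=\lceil m^\beta\rceil$ and $T_m=e(2m)^\nu$, and let $\phi_m$ be the projection onto $[-T_m,T_m]$. Define
\[
X^{[m]}_t=\E(\phi_m(X_t)\mid\F_{t,\ell_m})-\E\phi_m(X_t),\qquad X^{[1/2]}=0,\qquad\Delta_mX=X^{[m]}-X^{[m/2]},
\]
and likewise for $Y$. We have $\E(X_t-\phi_m(X_t))^2\le T_m^{2-2m}\E X_t^{2m}\le T_m^2e^{-2m}$. Therefore $\|X_t-X_t^{[m]}\|_2\le\rho^m+T_me^{-m}$. Interpolating between $L^2$ and $L^\infty$, we find a constant $\kappa\in(0,1]$ such that
\begin{equation}\label{scales}
|X_t^{[m]}|+|\Delta_mX_t|\lesssim m^\nu,\qquad\|\Delta_mX_t\|_4\lesssim e^{-4\kappa m},\qquad\|X^{[m]}_t\|_4\lesssim1 .
\end{equation}
Moreover $X^{[m]}\to X$ almost surely and in $L^2$. Hence, almost surely and in $L^1$,
\begin{equation}\label{tele}
X^\top AY=\sum_{m\in\D}\big\{(\Delta_mX)^\top AY^{[m]}+(\Delta_mY)^\top A^\top X^{[m/2]}\big\}.
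\end{equation}
By symmetry it suffices to study $Q_m(A)=(\Delta_mX)^\top AY^{[m']}-\E\{(\Delta_mX)^\top AY^{[m']}\}$ for $m'\le m$.

\emph{Step 2: linear forms and the near part at one scale.} Use the blocks $I_b=((b-1)\ell_m,b\ell_m]$. The sums $\sum_{t\in I_b}a_t\Delta_mX_t$ with $b$ of a fixed parity are independent. They are bounded by $Cm^{\nu+\beta}|a|_\infty$, and their variances sum to at most $C\ell_me^{-8\kappa m}|a|_2^2$. Lemma~\ref{lem-mgf}(ii) with $\lambda=\kappa m$ gives
\begin{equation}\label{lin}
\|\ip a{\Delta_mX}\|_q\lesssim e^{-\kappa m}\sqrt q|a|_2+qm^{\nu+\beta-1}e^{-\kappa m/q}|a|_\infty .
\end{equation}
Next let $\zeta_b=\sum_{s\in I_b}\sum_ta^{\rm near}_{st}\Delta_mX_sY_t^{[m']}$. This depends on the innovations in $I_{b-2},\ldots,I_{b+1}$, so the $\zeta_b$ are independent within each residue class modulo $4$. By \eqref{scales},
\[
|\zeta_b|\lesssim m^{2\nu}\min\{\ell_m\|A\|,\ell_m^2\|A\|_{\max}\},\qquad
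\sum_b\E\zeta_b^2\lesssim\ell_m^2e^{-8\kappa m}\|A\|_F^2 .
\]
The same lemma, applied to $\zeta_b-\E\zeta_b$, gives
\begin{equation}\label{near}
\|Q_m(A^{\rm near})\|_q\lesssim e^{-\kappa m}\sqrt q\|A\|_F+qe^{-\kappa m/q}m^{2\nu+\beta-1}\min\{\|A\|,m^\beta\|A\|_{\max}\}.
\end{equation}

\emph{Step 3: the far part at one scale.} Let $V_b$ equal $\Delta_mX$ on $I_b$ and zero elsewhere. Then $|V_b|_2\le\Lambda=Cm^{\nu+\beta/2}$ and $\sigma_b^2=\E|V_b|_2^2\lesssim m^\beta e^{-8\kappa m}$. Discard blocks with $\sigma_b=0$. Let $U_b$ have the law of $V_b/|V_b|_2$ under the probability measure $\sigma_b^{-2}|V_b|_2^2\,d\PP$. Put $\tau_m=C_1m^{\nu+(\beta-1)/2}$, with the constant $C_1$ so large that
\[
\tau_m^2\ge\Lambda^2/(\kappa m),\qquad 2\sigma_b^2e^{\kappa m}/\tau_m^2\le e^{-3\kappa m}.
\]
For $a\in\mathbb R^n$ write $y=\ip a{U_b}$. Then $\Lambda|y|\le\kappa m+\tau_m^2y^2/4$. Using \eqref{taylor}, and $ze^z\le e^{2z}-1$ for $z\ge0$, we obtain
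\begin{equation}\label{sparse}
\E e^{\ip a{V_b}}\le1+\tfrac12\sigma_b^2\,\E(y^2e^{\Lambda|y|})
\le1+e^{-3\kappa m}\E(e^{\tau_m^2y^2/2}-1)=\E e^{\tau_m\eta_bg_b\ip a{U_b}}.
\end{equation}
Here $g_b$ is standard normal, $\eta_b$ is Bernoulli with mean $e^{-3\kappa m}$, and all the $U_b,g_b,\eta_b$ are independent.

Let $V$ be the sum of the $V_b$ over one parity. Let $V'$ be the analogous vector for an independent copy of $\Delta_kY$, where $k\le m$ and the blocks have length $\ell_k$. Set
\[
\mu=2\tau_m\tau_k\big(\|A\|+e^{-\kappa m}\|A\|_F/\sqrt q\big).
\]
Applying \eqref{sparse} conditionally, first to $V$ and then to $V'$, gives
\[
\E e^{\pm V^\top AV'/\mu}\le\E e^{g^\top Hg'},\qquad H_{bb'}=\tau_m\tau_k\mu^{-1}\eta_b\eta'_{b'}U_b^\top AU'_{b'} .
\]
The $U_b$ have disjoint supports and are therefore orthonormal, and so are the $U'_{b'}$. Thus $\|H\|\le1/2$, and integration over $g,g'$ gives $\det(I-H^\top H)^{-1/2}\le\exp\|H\|_F^2$. Also $\|H\|_F^2\le\sum\eta_bh_b$, where
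\[
h_b=(\tau_m\tau_k/\mu)^2|A^\top U_b|_2^2\le1/4,\qquad\sum_bh_b\le qe^{2\kappa m}/4 .
\]
Integration over $\eta$ then gives at most $\exp(2e^{-3\kappa m}\sum h_b)\le\exp(qe^{-\kappa m})$. By Lemma~\ref{lem-mgf}(i), $\|V^\top AV'\|_q\le eq\mu e^{-\kappa m/q}$. This bound also holds with $A_{S,T}$ in place of $A$ on the left. Sum over the parities and over $k\le m'$, and use Lemma~\ref{lem-dec} and \eqref{near}. For every matrix $A$ we get
\begin{equation}\label{one}
\|Q_m(A)\|_q\lesssim\tau_m\Big(\sum_{k\in\D,\,k\le m}\tau_k\Big)\big(e^{-\kappa m}\sqrt q\|A\|_F+e^{-\kappa m/q}q\|A\|\big).
\end{equation}

\emph{Step 4: the case $(\nu,\beta)\ne(0,1)$.} For $s>0$ we have $\sum_{m\in\D}m^se^{-\kappa m/q}\le C_sq^s$. In the present case $\sum_{k\le m}\tau_k\lesssim\tau_m$ and $2\nu+\beta-1>0$, so summing \eqref{one} proves \eqref{hw1}.

For \eqref{hw2}, the near parts \eqref{near} sum to at most $C(\sqrt q\|A\|_F+q^{2\nu+2\beta}\|A\|_{\max})$. Put $\alpha_m=e^{-\kappa m}+(m/q)^{\nu+\beta-1}e^{-\kappa m/q}$, so that $\sum_m\alpha_m\lesssim1$. By \eqref{lin}, both $\Delta_mX/(C\alpha_m)$ and $Y^{[m']}/C$ satisfy the moment condition of Lemma~\ref{lem-comp} with $D=q^{\nu+\beta}$. Lemmas~\ref{lem-dec} and~\ref{lem-comp} then bound $\|Q_m(A^{\rm far})\|_q$ by $C\alpha_m$ times the right side of \eqref{hw2}. Summing over $m$ proves \eqref{hw2}.

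\medskip
From now on $(\nu,\beta)=(0,1)$, and \eqref{hw2} follows from \eqref{hw1}. Here $|X_t|\le1$ and $X^{[m]}_t=\E(X_t\mid\F_{t,m})$. Given deterministic $m(t)\in\D\cup\{\infty\}$, put $\bar X_t=X_t^{[m(t)]}$, where $X^{[\infty]}=X$. Then $\bar X$ is admissible and $\Delta_m\bar X_t=\Delta_mX_t\,1\{m\le m(t)\}$.

\emph{Step 5: a covering argument.} We claim that
\begin{equation}\label{cover}
\sum_te^{-\kappa m(t)}\lesssim q\quad\Longrightarrow\quad\big\||X-\bar X|_1\big\|_q\lesssim q .
\end{equation}
Call a pair $(t,m)$ with $m\in\D$ and $m>m(t)$ \emph{bad} if $|\Delta_mX_t|>e^{-\kappa m}$. By \eqref{scales} this event has probability at most $Ce^{-2\kappa m}$. It depends only on the innovations in $(t-m,t]$. Let $\mathcal B$ be the set of times that occur in a bad pair. For $t\notin\mathcal B$ we have $|X_t-\bar X_t|\lesssim e^{-\kappa m(t)}$, so $|X-\bar X|_1\le2|\mathcal B|+Cq$.

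Choose a bad pair $(t_1,m_1)$ with $t_1$ maximal, then a bad pair $(t_2,m_2)$ with $t_2\le t_1-m_1$ maximal, and so on. The intervals $(t_i-m_i,t_i]$ are disjoint and cover $\mathcal B$. Hence
\[
e^{\kappa|\mathcal B|}\le\sum\prod_ie^{\kappa m_i}1\{(t_i,m_i)\text{ is bad}\},
\]
where the sum is over all finite families of pairs with disjoint intervals, including the empty family. The events in each product are independent, so
\[
\E e^{\kappa|\mathcal B|}\le\prod_t\prod_{m>m(t)}(1+Ce^{-\kappa m})\le e^{Cq}.
\]
Since $z^q\le q!\,e^z$ for $z\geq0$, this proves \eqref{cover}.

\emph{Step 6: proof of \eqref{hoef}.} Scale so that $|a|_2^2=q$. The terms with $|a_t|>1$ contribute at most $q$ in absolute value, so we set those $a_t$ to zero. Let $m(t)$ be the least $m\in\D$ with $ma_t^2\ge1$, or $\infty$ if there is none. Then $\sum e^{-\kappa m(t)}\lesssim\sum1/m(t)\le q$, and \eqref{cover} gives $\|\ip a{X-\bar X}\|_q\lesssim q$. If $m\le m(t)$ then $a_t^2\le2/m$. So \eqref{lin} gives
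\[
\|\ip a{\bar X}\|_q\lesssim q\sum_{m\in\D}(e^{-\kappa m}+m^{-1/2})\lesssim q .
\]

\emph{Step 7: proof of \eqref{hw1}.} Scale so that $\sqrt q\|A\|_F+q\|A\|=q$. We must show that $\|Q\|_q\lesssim q$. Put $r_t=\sum_s(a_{st}^2+a_{ts}^2)$, so that $r_t\le2$ and $\sum r_t\le2q$.

We build a partition adapted to $A$. Let $I_0=(-\infty,0]$. Let $I_b$ be the shortest interval in $[1,n]$ that starts just after $I_{b-1}$ and satisfies $|I_b|\sum_{t\in I_b}r_t\ge1$. If there is no such interval, the remaining points form the last block. Set $m(t)=m_1(t)\wedge m_2(t)$, where
\[
m_1(t)=\inf\{m\in\D:mr_t\ge1\},\qquad m_2(t)=\sup\{m\in\D:(t-m,t]\subset I_{b(t)-1}\cup I_{b(t)}\}.
\]
On $I_1$ we have $m_2=\infty$. At the $j$th point of $I_b$, $b\ge2$, we have $m_2\ge(|I_{b-1}|+j)/2$. Therefore
\[
\sum_te^{-\kappa m(t)}\lesssim\sum_tr_t+\sum_{b\ge2}|I_{b-1}|^{-1}\lesssim q .
\]
Define $\bar X$ and $\bar Y$ with this $m(t)$, and take near and far parts with respect to this partition. Then
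\[
X^\top AY=(X-\bar X)^\top AY+\bar X^\top A(Y-\bar Y)+\bar X^\top A^{\rm far}\bar Y+\bar X^\top A^{\rm near}\bar Y .
\]
Since $|X-\bar X|_2^2\le2|X-\bar X|_1$, \eqref{cover} gives $\||X-\bar X|_2\|_{2q}\lesssim\sqrt q$. By \eqref{hoef} and Lemma~\ref{lem-comp} with $D=0$, also $\||AY|_2\|_{2q}\lesssim\sqrt q$. So the first term has $L^q$ norm $O(q)$, and so does the second by the same argument. The third has norm $O(q)$ by \eqref{hoef} and Lemmas~\ref{lem-dec} and~\ref{lem-comp}. Centring at most doubles these norms.

Expand the fourth term by \eqref{tele}. In $(\Delta_m\bar X)^\top A^{\rm near}\bar Y^{[m]}$ we may replace $A^{\rm near}$ by the matrix $A_m$ that keeps only its rows $s$ with $m(s)\ge m$. These rows have $r_s\le2/m$. Let $j=|I_b|-1$. If $j\ge1$, then by construction the first $j$ values of $r_s$ in $I_b$ sum to less than $1/j$. The retained rows in $I_b$ thus satisfy
\[
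\sum r_s\le\min\{2j/m,1/j\}+2/m\le4m^{-1/2},
\]
and the final bound also holds when $j=0$. These rows are supported on three consecutive blocks, so $\|A_m\|^2\le12m^{-1/2}$. Also $\|A_m\|_F\le\sqrt q$. Apply \eqref{one} to $\bar X$, $\bar Y$ and $A_m$. The centred term at scale $m$ has norm at most
\[
Cq\log(2m)\,(e^{-\kappa m}+m^{-1/4}),
\]
which sums to $O(q)$ over $\D$. The other terms in \eqref{tele} are handled in the same way, with columns in place of rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sp}(i)]
The martingale differences $\E(X_{t,i}\mid\F_{t,k+1})-\E(X_{t,i}\mid\F_{t,k})$ have $L^2$ norm at most $\theta_{k,i}$, by Jensen's inequality. Summing their squares over $k\ge\ell$ gives
\begin{equation}\label{ned}
\|X_{t,i}-\E(X_{t,i}\mid\F_{t,\ell})\|_2\lesssim\rho^{\ell^{1/\beta}/2},\qquad\|\Gamma(h)\|_{\max}\lesssim\rho^{|h|^{1/\beta}/2}.
\end{equation}
The second bound follows from the first because $\bX_0$ is independent of $\F_{h,h}$. So each coordinate series, divided by a constant, is admissible with $\sqrt\rho$ in place of $\rho$.

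We have $\widetilde f_{ij}(\omega)=\sum_{s,t}a_{st}X_{s,i}X_{t,j}$, where $A=A(\omega)$ has entries
\[
a_{st}=\frac1{nN}\sum_{|k|\le M}e^{-2\pi\imath(\omega+k/n)(s-t)}.
\]
The matrix $NA$ is an orthogonal projection of rank $N$ with constant diagonal. Thus
\begin{equation}\label{norms}
\|A\|_F=N^{-1/2},\qquad\|A\|=N^{-1},\qquad\|A\|_{\rm rc}=(nN)^{-1/2},\qquad\|A\|_{\max}=n^{-1}.
\end{equation}
Note that $q^{\nu+\beta+1/2}(nN)^{-1/2}\le q/N+q^{2\nu+2\beta}/n$. For $q^\beta\le n$, the better of \eqref{hw1} and \eqref{hw2} therefore gives
\begin{equation}\label{point}
\|\widetilde f_{ij}(\omega)-\E\widetilde f_{ij}(\omega)\|_q\lesssim\Psi(q).
\end{equation}
For $q^\beta>n$, the bound $|\widetilde f_{ij}(\omega)|\le N^{-1}\sum_t(X_{t,i}^2+X_{t,j}^2)$ shows that the left side is at most $Cnq^{2\nu}/N$. So \eqref{point} holds for all $q\ge2$.

A trigonometric polynomial $g$ of degree at most $d$ satisfies Bernstein's inequality $\sup|g'|\le2\pi d\sup|g|$. Consequently
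\begin{equation}\label{grid}
\sup|g|\le2\max_{1\le j\le7d}|g(j/(7d))| .
\end{equation}
Use this with $d=n$. Markov's inequality with $q=\log(7np^2)+x\le5u$ and a union bound give $\|\widetilde f-\E\widetilde f\|_{\sup}\lesssim\Psi(u)$ with probability at least $1-e^{-x}$. Here we used that $\Psi$ is non-decreasing and $\Psi(2u)\lesssim\Psi(u)$.

For the bias, let $w(h)=N^{-1}\sum_{|k|\le M}\cos(2\pi kh/n)$. Then
\[
\E\widetilde f(\omega)=\sum_{|h|<n}(1-|h|/n)w(h)\Gamma(h)e^{-2\pi\imath\omega h},\qquad|1-w(h)|\lesssim(hN/n)^2 .
\]
By \eqref{ned}, $\|\E\widetilde f-f\|_{\sup}\lesssim(N/n)^2+1/n\lesssim\mathcal R(u)$. This proves (i). The upper bound in expectation follows by integrating over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sp}(ii)]
Let $n$ be large and $v=\log p+x$. Put
\[
R_1=\sqrt{\frac{v\wedge n}N}+\frac{v\wedge n}N,\qquad R_2=\sqrt{\frac{\log n}N}+\frac{\log n}N,\qquad R_3=\frac{N^2}{n^2},
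\]
and let $R_4$ be the last term of $\Psi(u)$. Then $\mathcal R(u)\le4\max_iR_i$, and we distinguish cases according to which $R_i$ is largest.

In every case the $p$ coordinate series are independent and identically distributed. It suffices to obtain an error of at least $cR_i$ within the first two coordinates with probability at least $ce^{-v}$. Indeed, one of the $\lfloor p/2\rfloor$ disjoint pairs then has such an error with probability at least $c'e^{-x}$. The processes in Cases 1--3 belong to $\mathcal P$ after multiplication by a constant, which we omit. In Cases 1 and 2 the first two series $X,Y\in\mathbb R^n$ consist of independent random signs, so $f$ is the identity.

\emph{Case 1: $R_1$ is largest.} We use the blocking argument of \citet{MS90}. Let $k=\lceil(v\wedge n)/3\rceil$, and split $\{1,\ldots,n\}$ into $k$ sets $I$ of size at least $n/(2k)$. For fixed $z$, symmetry and the Paley--Zygmund inequality give $\PP\{\ip{X_I}{z_I}\ge|z_I|_2/2\}\ge3/32$. With $S(z)=\sum_I|z_I|_2$ it follows that
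\begin{equation}\label{ms}
\PP\{\ip Xz\ge S(z)/2\}\ge(3/32)^k\ge ce^{-v}.
\end{equation}
If $k\ge16N$, take $z=(1,\ldots,1)^\top$. On the event in \eqref{ms}, $\widetilde f_{11}(0)-1\ge k/(8N)-1\gtrsim R_1$.

If $k<16N$, take the real vector $z=A(0)Y$, so that $\widetilde f_{12}(0)=\ip Xz$. Each $z_t$ is a weighted sum of signs with variance $1/(nN)$. By Khintchine's inequality,
\[
\E S(z)\ge\sum_I|I|^{-1/2}\E|z_I|_1\gtrsim\sqrt{k/N},\qquad\text{while}\qquad\E S(z)^2\le k\,\E|z|_2^2=k/N .
\]
By Paley--Zygmund, $S(z)\gtrsim\sqrt{k/N}\gtrsim R_1$ with probability at least $c$. Now apply \eqref{ms} conditionally on $Y$.

\emph{Case 2: $R_2$ is largest.} Since $R_2\ge R_3$, we have $N\le n^{0.9}$. Put $\lambda=\frac15\sqrt{\log n}$. We first show that, uniformly over orthonormal $z_1,\ldots,z_J$ with $J\ge n^{0.09}$ and $|z_j|_\infty\le n^{-1/4}$,
\begin{equation}\label{riesz}
\PP\{\max_j\ip X{z_j}\ge\lambda/2\}=1-o(1).
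\end{equation}
The Riesz products $\mathcal L_j=\prod_t(1+\lambda z_{j,t}X_t)$ are probability densities, and $\E(\mathcal L_i\mathcal L_j)\le\exp(\lambda^2\ip{z_i}{z_j})$. Their average $\bar{\mathcal L}$ therefore satisfies $\E(\bar{\mathcal L}-1)^2\le e^{\lambda^2}/J\le n^{-0.05}$. Under $\mathcal L_j$, the variable $\ip X{z_j}$ has mean $\lambda$ and variance at most $1$. So the event in \eqref{riesz} has probability at least $1-4/\lambda^2$ under $\bar{\mathcal L}$, and \eqref{riesz} follows.

If $\lambda^2\ge16N$, take $z_{j,t}=\sqrt{2/n}\cos(2\pi jt/n)$ for $1\le j<n/2$. On the event in \eqref{riesz}, $\max_j\widetilde f_{11}(j/n)-1\ge\lambda^2/(8N)-1\gtrsim R_2$.

If $\lambda^2<16N$, choose $J_0\ge n^{0.1}/5$ Fourier frequencies $\omega_j$ whose windows are disjoint and lie in $(0,1/2)$. The matrices $\Pi_j=2N\,\mathrm{Re}\,A(\omega_j)$ are mutually orthogonal projections of rank $2N$, with diagonal entries $2N/n$. Let $y_j=\Pi_jY$. Then $|y_j|_2^2$ has mean $2N$ and variance at most $4N$, so $\PP\{|y_j|_2^2\ge N\}\ge1/8$ by Paley--Zygmund. Hence, with probability at least $1/16$, this event occurs for at least $J_0/16$ indices. By Hoeffding's inequality, $\max_j|y_j|_\infty\le n^{-1/4}\sqrt N$ with probability $1-o(1)$. Condition on $Y$ and apply \eqref{riesz} to $y_j/|y_j|_2$ for those indices. With probability at least $c$,
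\[
\max_j\mathrm{Re}\,\widetilde f_{12}(\omega_j)=\max_j\frac{\ip X{y_j}}{2N}\ge\frac\lambda{4\sqrt N}\gtrsim R_2 .
\]

\emph{Case 3: $R_3$ is largest.} Then $R_3\ge R_2\ge\sqrt{(\log n)/n}$. Let $X_t=e_t+e_{t-1}$, where the $e_t$ are random signs, and let $\widehat\gamma=n^{-1}(X_nX_1+\sum_{t<n}X_tX_{t+1})$. By Chebyshev's inequality, $|\widehat\gamma-1|\le Cn^{-1/2}$ with probability at least $1/2$. Discrete Fourier inversion gives
\[
\frac1n\sum_{j=1}^ne^{2\pi\imath j/n}\{\widetilde f_{11}(j/n)-f_{11}(j/n)\}=w(1)\widehat\gamma-1 .
\]
Also $1-w(1)=N^{-1}\sum_{|k|\le M}2\sin^2(\pi k/n)\ge\frac23(N^2-1)/n^2$. The error is thus at least $1-w(1)-Cn^{-1/2}\gtrsim R_3$.

\emph{Case 4: $R_4$ is largest.} Then $v\ge2\log n$, since otherwise $R_4\le(3\log n)^{2\nu+2\beta}/n<R_2$. In particular $u\asymp v$. Define $c_1$ by $\rho^{c_1}=e^{-1/4}$, and set $\ell=\lceil(c_1v)^\beta\rceil\wedge n$ and $h=c_2v^\nu$. For large $n$ we have $\ell\le e^{v/4}$. Let $e_t$ equal $\pm1$ with probability $e^{-v}/2$ each, and $0$ otherwise. With $\mathrm{sgn}(0)=0$, put
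\[
X_t=h\,\mathrm{sgn}(e_t+\cdots+e_{t-\ell+1}).
\]
This process is centred by symmetry. For small $c_2$ we have $\|X_t\|_r\le he^{-v/(2r)}\le r^\nu$. Also $\theta_t\le3he^{-v/2}\le e^{-v/4}\le\rho^{t^{1/\beta}}$ for $t<\ell$, and $\theta_t=0$ for $t\ge\ell$. So Assumption~\ref{as} holds.

With probability at least $e^{-v}/4$, we have $e_1=1$ and $e_t=0$ for all other $t\in(-n,n]$. The sample then equals $h$ for $t\le\ell$ and $0$ afterwards. For $|k|\le n/(2\ell)$ we have $|\sum_{t=1}^\ell e^{-2\pi\imath kt/n}|\ge2\ell/\pi$. Therefore
\[
\widetilde f_{11}(0)\gtrsim\frac{h^2\ell^2}{nN}\min\{N,n/\ell\}=h^2\min\{\ell^2/n,\ell/N\}\asymp R_4 .
\]
This is at least $ch^2\ell/n$, whereas $f_{11}(0)\le2h^2\ell^2e^{-v}\le2h^2\ell n^{-3/2}$. The error is therefore at least $cR_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mm}]
Write $y=n/\log p$. We choose $c_0$ last; taking it small makes $y$ and $n$ as large as needed.

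\emph{Upper bound.} Let $f^B(\omega)=\sum_{|h|\le B}\Gamma(h)e^{-2\pi\imath\omega h}=\E f^{(b)}(\omega)$. Take $B=\lceil C_1B_*\rceil$, with $C_1\geq1$ so large that \eqref{ned} gives $\|f-f^B\|_{\sup}\lesssim y^{-1/2}\le\varepsilon_*$. Let $k$ be the least odd integer above $C_2\log(pB)$. Then $n/k\gtrsim y/\log y$ and $k^\beta\lesssim c_0n+(\log n)^\beta$. So $n_1\ge\max\{2B,k^{\beta-1}\}$ for small $c_0$.

Fix an entry and a frequency, and let $W_b$ be the real or the imaginary part of that entry of $f^{(b)}-f^B$. By \eqref{hw1} with $q=2$, $\|W_b\|_2\le\sigma=C\sqrt{B/n_1}$. Put $Z_b=\min\{|W_b|/(4\sigma),1\}$, so that $\E Z_b\le1/4$. If the median of the $W_b$ exceeds $4\sigma$ in absolute value, then $\sum_b(Z_b-\E Z_b)\ge k/4$.

Group the innovations as $e'_1=(e_t)_{t\le n_1}$ and $e'_b=(e_t)_{t\in S_b}$ for $2\le b\le k$, with the other $e'_b$ constant. If $\ell\ge b$, then $Z_b$ is a function of $e'_{b-\ell+1},\ldots,e'_b$. If $2\le\ell<b$, replace each observation in $S_b$ by its conditional expectation given these variables. The coefficients of $f^{(b)}$ have absolute sum $2B+1$. By \eqref{ned}, the change in $Z_b$ therefore has $L^1$ norm at most
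\[
Cn_1\exp\{-c((\ell-1)n_1)^{1/\beta}\}\le C\exp\{-c'(\ell n_1)^{1/\beta}\}\le Ce^{-c'\ell},
\]
where we used $n_1\ge k^{\beta-1}\ge\ell^{\beta-1}$. The change is bounded by $1$, so its $L^2$ norm is at most the square root of this. For $\ell=1$ the trivial bound $1$ suffices. Thus a constant multiple of $(Z_b-\E Z_b)_{b\le k}$ is admissible with $(\nu,\beta)=(0,1)$, and the constants do not depend on $C_2$.

By \eqref{hoef} and Markov's inequality, the median exceeds $4\sigma$ in absolute value with probability at most $Ce^{-ck}$. There are $14Bp^2$ medians. For large $C_2$, they are all within $4\sigma$ of their targets with probability at least $1-(pB)^{-1}$. Since $f^B_{ij}$ is a competitor in the definition of $f^{\rm med}_{ij}$, the two then differ by at most $16\sigma$ on the grid. By \eqref{grid}, $\|f^{\rm med}-f^B\|_{\sup}\le32\sigma\lesssim\varepsilon_*$.

\emph{Lower bound.} Now take $B=\lfloor c_1B_*\rfloor$, with $c_1$ so small that $\rho^{B^{1/\beta}}\ge y^{-1/2}$. Let $\delta=c_2\sqrt{B\log(pB)/n}$ with $c_2\le1$. Then $\delta\asymp\varepsilon_*$ and $\delta/B\lesssim y^{-1/2}$, and $\delta$ is small when $y$ is large.

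Let $g_{t,i}$ be independent standard normal variables. Under the reference law, $X_{t,i}=c_3\sin g_{t,i}$. For $1\le i\le p$ and $1\le j<B/2$, hypothesis $(i,j)$ replaces coordinate $i$ by $c_3\sin Z_t$, where
\[
Z_t=g_{t,i}+\sum_{h=1}^Bb_hg_{t-h,i},\qquad b_h=\frac\delta B\cos(2\pi jh/B).
\]
Since $\theta_{h,i}\le\sqrt2c_3|b_h|$ for $1\le h\le B$, all these processes lie in $\mathcal P$ for a small constant $c_3$.

The autocovariances of $Z$ are $\gamma_0=1+O(\delta^2/B)$, $\gamma_h=b_h+O(\delta^2/B)$ for $1\le h\le B$, and zero at larger lags. Also $\E(\sin Z_0\sin Z_h)=e^{-\gamma_0}\sinh\gamma_h$. By orthogonality of the cosines, for $1\le j'<B/2$ the value $f_{ii}(j'/B)$ exceeds its reference value by
\[
c_3^2\big(e^{-1}\delta\,1\{j=j'\}+O(\delta^2)\big).
\]
The spectral densities of distinct hypotheses are thus at least $c\delta$ apart in $\|\cdot\|_{\sup}$.

The covariance matrix $\Sigma$ of $(Z_1,\ldots,Z_n)$ has its eigenvalues $\mu_l$ in $[(1-\delta)^2,(1+\delta)^2]\subset[1/2,3/2]$. By data processing, the Kullback--Leibler divergence of each hypothesis from the reference law is at most
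\[
\tfrac12\sum_l(\mu_l-1-\log\mu_l)\le\|\Sigma-I\|_F^2\le Cn\delta^2/B=Cc_2^2\log(pB).
\]
There are $J\ge pB/3$ hypotheses. By Fano's inequality, every test between them has average error probability at least $1-\{Cc_2^2\log(pB)+\log2\}/\log J$. This is at least $1/2$ when $c_2$ is small and $B$ is large. Apply this to the test that selects the spectral density nearest to $\widehat f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-clime}]
We use the deterministic argument of \citet{CLL11}, on the event $\|\widehat f-f\|_{\sup}\le\varepsilon$. Let $z$ and $\widehat z$ be the $j$th columns of $\Theta(\omega)$ and $\widehat\Theta(\omega)$. The vector $z$ is feasible, so $|\widehat z|_1\le|z|_1\le R$, and hence $|f(\omega)\widehat z-\mathbf e_j|_\infty\le2R\varepsilon$. Multiplying by the Hermitian matrix $\Theta(\omega)$ gives $|\widehat z-z|_\infty\le t=2R^2\varepsilon$. Let $S=\{i:|z_i|>t\}$. From $|\widehat z|_1\le|z|_1$ we get
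\[
|\widehat z-z|_1\le2|(\widehat z-z)_S|_1+2|z_{S^c}|_1\le2\sum_i\min\{t,|z_i|\}\le2st^{1-a}.\qedhere
\]
\end{proof}

\end{document}
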